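\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\ko}{\mathcal O}
\newcommand{\ki}{\mathcal I}
\newcommand{\kf}{\mathcal F}
\newcommand{\kd}{\mathcal D}
\newcommand{\kh}{\mathcal H}
\newcommand{\gm}{\mathfrak m}
\newcommand{\red}{\mathrm{red}}
\newcommand{\HHom}{\mathop{\mathcal Hom}\nolimits}
\newcommand{\EEnd}{\mathop{\mathcal End}\nolimits}
\newcommand{\EExt}{\mathop{\mathcal Ext}\nolimits}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\begin{document}

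\title[Irreducibility for quasi locally free sheaves]
{An elementary proof of the irreducibility theorem for quasi locally free
sheaves on primitive multiple curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dr\'ezet proved that the quasi locally free sheaves of given complete type on a
primitive multiple curve form an irreducible set, and that so do the surjections
onto them from vector bundles of given rank and degree. We prove both statements
by writing down a family through any two such objects. Each object is described
by one transition matrix, which Gaussian elimination splits into a diagonal
matrix and unipotent matrices. The family is obtained by moving the zeros and
poles of the former and rescaling the nilpotent parts of the latter. We add short
proofs of the accompanying results on reflexivity and deformations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
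\tableofcontents

\section{Introduction}

A \emph{primitive multiple curve} of multiplicity $n$ is a complex scheme $C_n$
that is locally isomorphic to $n$ times a smooth curve in a smooth surface. Here
$C_n$ is always projective and irreducible, and $C$ is its reduced curve. These
curves go back to B\u anic\u a and Forster \cite{BF}. The theory of their
coherent sheaves is due to J.-M.~Dr\'ezet \cite{D1}, \cite{D2}. Our purpose is to
give a short and elementary proof of the main theorem of \cite{D2}, the
irreducibility theorem (th\'eor\`eme C, stated in full as th\'eor\`eme 6.2.1).

Related irreducibility results have since been obtained:
\begin{enumerate}
\item[--] for $n=2$ by Savarese and Viviani \cite[Theorem A]{SV}, who treat the
stack of all torsion free sheaves of given complete type;
\item[--] for nilpotent Higgs sheaves of given Jordan type, that is, on multiples
of the zero section of $T^*C$, by Bozec \cite[\S2.2]{Bo}, using the iterated
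vector bundle stacks of Schiffmann and Mozgovoy--Schiffmann.
\end{enumerate}
These allow more general sheaves, on special curves. For arbitrary $C_n$ we know
of no earlier proof other than that of \cite{D2}, which is the one quoted in the
recent preprint \cite{CX}.

\medskip

\noindent\textbf{Notation.} Let $\ki$ be the ideal sheaf of $C$ in $C_n$, let $z$
denote a local generator of $\ki$, and put $L=\ki/\ki^2$. For $0\le i\le n$ we
write $\ko_i=\ko_{C_n}/\ki^i$, so that $\ko_0=0$. For $i<n$ the sheaf
$\ki^i/\ki^{i+1}$ is the line bundle $L^i$ on $C$. The \emph{degree} of a vector
bundle $\E$ of rank $r$ on $C_n$ is $d=\deg(\E_{|C})$. Fixing it amounts to
fixing the generalized degree $nd+\binom n2r\deg(L)$ of \cite{D2}.

\subsection{Irreducibility}

A coherent sheaf $F$ on $C_n$ is \emph{quasi locally free} if locally it is a
direct sum of sheaves $\ko_k$. The sheaves $G_i(F)=\ki^iF/\ki^{i+1}F$,
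$0\le i<n$, are then vector bundles on $C$. Their ranks $r_i$ and degrees $d_i$
make up the \emph{complete type} of $F$.

A set of isomorphism classes of sheaves is \emph{irreducible} if any two of its
elements occur in one flat family, over a smooth irreducible variety, all of
whose closed fibres belong to the set. For a set of morphisms of sheaves the
definition is the same, with a morphism between two flat families. In
\ref{sec:irr} we prove

\begin{thmA}[Dr\'ezet]
Fix a complete type $\tau$ and integers $r$, $d$.

\noindent\textup{1 -} The quasi locally free sheaves on $C_n$ of complete type
$\tau$ form an irreducible set.

\noindent\textup{2 -} So do the surjections $\E\to F$, where $\E$ is a vector
bundle of rank $r$ and degree $d$ on $C_n$, and $F$ is quasi locally free of
complete type $\tau$.
\end{thmA}

The hypothesis $r>\sum r_i$ made in \cite{D2} is not needed.

The original proof is an induction on $n$ that alternates between the two
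assertions. It relies on minimal locally free covers, the complete types of their
kernels, duality, the extension of families of vector bundles from $C_{n-1}$ to
$C_n$, a substitute for the Poincar\'e bundle, and the irreducibility of the set
of vector bundles of given rank and degree on $C$. We use none of these. All the
surjections in question have the same local model, so that each is given by a
transition matrix. The point is that such a matrix is a diagonal matrix times a
product of unipotent ones, and that the degrees depend only on the diagonal
factor. This yields at once a family over $\A^1\times(C\setminus\Sigma)^N$, with
$\Sigma$ finite.

For bundles on a smooth curve these ideas are classical. The description by
matrices of rational functions goes back to Weil \cite{W}, and the contraction of
a product of unipotent matrices to the identity is a standard device in the study
of bundles through loop groups (for which see \cite{BL}, \cite{He}). Our
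contribution is to apply them to the automorphisms of the surjection
$\ko_n^r\to\bigoplus\ko_{k_a}$.

\subsection{Reflexivity and deformations}

The other theorems in the introduction of \cite{D2} (th\'eor\`emes A, B and E)
are not used in this proof. They also have short proofs by standard methods,
which we include. In particular, say that $F$ is \emph{of rigid type} if it is
locally isomorphic to $\ko_k\oplus\ko_n^q$ for some $q\ge0$ and $0\le k<n$. In
\ref{sec:rigid} we obtain

\begin{thmB}
If $F$ is of rigid type, the reduced base of its semi-universal deformation is
smooth, with tangent space $H^1(\EEnd(F))$.
\end{thmB}

In \cite{D2} this is proved when $\dim\End(F)$ is minimal. For $n=2$ compare
\cite[Theorems A and D]{SV}.

\subsection{Plan of the following chapters}

Chapter 2 describes the local model and its automorphisms. Chapter 3 contains the
gluing construction and the proof of Theorem A. Chapter 4 deals with reflexivity
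and deformations. No result of \cite{D1} or \cite{D2} is used.

\section{Preliminaries}

\subsection{Retractions}\label{sec:retr}

Let $\Sigma\subset C$ be a nonempty finite set of closed points, and let
$U=C_n\setminus\Sigma$. The curve $U_\red=C\setminus\Sigma$ is affine, hence so
is $U$ \cite[III, Ex.~3.1]{Ha}. A morphism from an affine scheme to a smooth
affine variety extends to any square-zero thickening \cite[II, Ex.~8.6]{Ha}.
Applying this $n-1$ times to the identity of $U_\red$ gives a retraction
\[\rho:U\longrightarrow U_\red .\]
Let $\eta$ be the generic point of $C_n$ and $A=\ko_{n,\eta}$. This ring is
local, with maximal ideal $zA$ and residue field $K=\C(C)$. By means of $\rho$ we
regard $K$ as a subfield of $A$.

\subsection{The local model}\label{sec:model}

Let $f:\E\to F$ be a surjection, with $\E$ a vector bundle of rank $r$ and $F$
quasi locally free. Put $r_i=\rk G_i(F)$. Then $r\ge r_0$, and $F$ is locally
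isomorphic to $\bigoplus_{a=1}^r\ko_{k_a}$, where the integers
$n\ge k_1\ge\cdots\ge k_r\ge0$ are determined by
\[r_i=\#\{a\ ;\ k_a>i\},\qquad 0\le i<n .\]
Let $\pi_a:\ko_n\to\ko_{k_a}$ be the quotient map. The \emph{model} is
\[\pi=\bigoplus_a\pi_a:\ \ko_n^r\longrightarrow\bigoplus_a\ko_{k_a} .\]
It depends only on $r$ and the $r_i$. We divide the indices $1,\dots,r$ into
\emph{blocks} according to the value of $k_a$, and call $a$ \emph{leading} if it
is the first index of its block.

A morphism $\pi\to f$ is a commutative square, or equivalently a morphism
$\ko_n^r\to\E$ sending $\ker\pi$ into $\ker f$. These morphisms are the sections
of the coherent sheaf
\[\kh=\ker\big(\HHom(\ko_n^r,\E)\to\HHom(\ker\pi,F)\big).\]
In particular an endomorphism of $\pi$ is an $r\times r$ matrix preserving
$\bigoplus_a\ki^{k_a}$.

\begin{lemma}\label{lem:model}
Every finite set $\Sigma$ of closed points of $C_n$ has a neighbourhood on which
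$f$ is isomorphic to $\pi$.
\end{lemma}

\begin{proof}
Let $P\in\Sigma$, and identify $F_P$ with $\bigoplus_{a\le r_0}\ko_{k_a,P}$. Lift
its standard generators to $e_1,\dots,e_{r_0}\in\E_P$. These are independent
modulo $\gm_P$, so they extend to a basis $e_1,\dots,e_r$. Subtracting
combinations of the first $r_0$ vectors from the others, we arrange that
$f(e_a)=0$ for $a>r_0$. This basis is an isomorphism $\phi_P:\pi_P\to f_P$.

On an affine open set containing $\Sigma$, the Chinese remainder theorem gives a
section $\phi$ of $\kh$ congruent to $\phi_P$ modulo $\gm_P\kh_P$ for every
$P\in\Sigma$. Then $\phi_P^{-1}\phi$ lies in $1+\gm_P\End(\pi_P)$. It is
invertible by Nakayama's lemma, since $\End(\pi_P)$ is a finite
$\ko_{n,P}$-algebra. So $\phi$ is an isomorphism near each point of $\Sigma$.
\end{proof}

\subsection{Automorphisms of the model}

An automorphism of $\pi$, on an open set or at $\eta$, will be called
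\emph{special} if it is a product $(1+x_1)\cdots(1+x_m)$, where the $x_j$ are
nilpotent endomorphisms of $\pi$.

\begin{lemma}\label{lem:gauss}
Every automorphism $g$ of $\pi_\eta$ can be written
\[g=\diag(h_1,\dots,h_r)\,u,\]
with $u$ special, $h_a\in K^*$, and $h_a=1$ unless $a$ is leading.
\end{lemma}

\begin{proof}
We have $g_{ab}z^{k_b}\in z^{k_a}A$, so $g_{ab}$ is not a unit when $k_a>k_b$.
Hence the reduction of $g$ modulo $z$ is block triangular. Let $g'$ be the block
diagonal part of this reduction. It is an invertible matrix with entries in
$K\subset A$. All block diagonal matrices preserve $\ker\pi_\eta$, so $g'$ is an
automorphism of $\pi_\eta$. Write $g=g'(1+x)$. Then $x$ is strictly triangular
modulo $z$, so $x^{rn}=0$. Finally, by Gaussian elimination over $K$, each block
of $g'$ is a matrix $\diag(h,1,\dots,1)$ times a product of elementary matrices
$1+cE_{ab}$, with $c\in K$ and $a\ne b$.
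\end{proof}

\section{Families of quasi locally free sheaves}

The notation is that of Chapter 2.

\subsection{Construction by gluing}\label{sec:glue}

Fix $\pi$, $\Sigma$, $U$ and $\rho$. Let $D=(D_1,\dots,D_r)$ be a sequence of
divisors on $U_\red$, and let $|D|$ be the union of their supports. On $U$ we
have the surjection
\[\pi(D)=\bigoplus_a\ \pi_a\otimes\rho^*\ko(D_a),\]
which is canonically identified with $\pi$ outside $|D|$. Let $V$ be a
neighbourhood of $\Sigma$, and $u$ a special automorphism of $\pi$ on
$V\setminus\Sigma$. The open sets $V\setminus|D|$ and $U$ cover $C_n$. We glue
$\pi$ on the first to $\pi(D)$ on the second by the isomorphism
$u:\pi\to\pi=\pi(D)$ on their intersection. The result is a surjection of sheaves
on $C_n$, locally isomorphic to $\pi$, which we denote by $[D,u]$. It does not
change when $V$ is replaced by a smaller neighbourhood of $\Sigma$.

\begin{proposition}\label{prop:glue}
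\textup{1 -} Every surjection $f$ as in \ref{sec:model} that is isomorphic to
$\pi$ on $U$ is isomorphic to some $[D,u]$, with $D_a=0$ unless $a$ is leading.

\noindent\textup{2 -} For any $D$ and any special $u$, the source $\E$ and the
target $F$ of $[D,u]$ satisfy
\begin{equation}\label{eq:deg}
\deg(\E)=\sum_a\deg(D_a),\qquad
\deg G_i(F)=i\,r_i\deg(L)+\sum_{k_a>i}\deg(D_a).
\end{equation}
\end{proposition}

\begin{proof}
1 - Let $\alpha:\pi\to f$ be an isomorphism on $U$. Lemma \ref{lem:model} gives
an isomorphism $\beta:\pi\to f$ on a neighbourhood $V$ of $\Sigma$. At $\eta$,
write $\alpha^{-1}\beta=\delta u$ with $\delta=\diag(h_a)$, as in Lemma
\ref{lem:gauss}. After removing from $V$ finitely many points not in $\Sigma$,
this factorization holds on $V\setminus\Sigma$, and $u$ is special there. Let
$D_a$ be the divisor of $h_a$ on $U_\red$. Multiplication by $h_a$ is an
isomorphism $\ko(D_a)\to\ko_{U_\red}$, so $\alpha\delta:\pi(D)\to f$ is an
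isomorphism on all of $U$. Since $\beta=(\alpha\delta)u$, the isomorphisms
$\beta$ and $\alpha\delta$ glue to an isomorphism $[D,u]\to f$.

2 - The vector bundle $G_i(F)$ on $C$ is glued from $\bigoplus_{k_a>i}L^i$ near
$\Sigma$ and $\bigoplus_{k_a>i}L^i(D_a)$ on $U_\red$, by means of $G_i(u)$. This
is a product of unipotent automorphisms, so its determinant is $1$. Therefore
$\det G_i(F)\simeq\bigotimes_{k_a>i}L^i(D_a)$. In the same way
$\det(\E_{|C})\simeq\bigotimes_a\ko_C(D_a)$.
\end{proof}

\subsection{Irreducibility}\label{sec:irr}

The following statement contains Theorem A.

\begin{theorem}\label{thm:main}
Let $F$, $F'$ be quasi locally free sheaves on $C_n$ of the same complete type
$\tau$.

\noindent\textup{1 -} They are fibres of a flat family of quasi locally free
sheaves of complete type $\tau$, over a variety of the form
$\A^1\times(C\setminus\Sigma)^N$ with $\Sigma$ finite.

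\noindent\textup{2 -} Let $f:\E\to F$ and $f':\E'\to F'$ be surjections, where
$\E$, $\E'$ are vector bundles of rank $r$ and degree $d$. Then $f$ and $f'$ are
fibres of a morphism of flat families, over a variety of the same form, whose
closed fibres are all surjections from a vector bundle of rank $r$ and degree $d$
onto a quasi locally free sheaf of complete type $\tau$.
\end{theorem}

\begin{proof}
Let $\ko(1)$ be ample on $C_n$. For suitable $m$ and $r$, both $F$ and $F'$ are
quotients of $\ko(-m)^r$. So it is enough to prove 2.

The surjections $f$ and $f'$ have the same model $\pi$. By Lemma \ref{lem:model}
there is a nonempty finite set $\Sigma$ such that both are isomorphic to $\pi$ on
$U=C_n\setminus\Sigma$. Choose $\rho$ as in \ref{sec:retr}. By Proposition
\ref{prop:glue},
\[f\simeq[D,u],\qquad f'\simeq[D',u'],\]
where $u=\prod_j(1+x_j)$ and $u'=\prod_j(1+x'_j)$, the $x_j$ and $x'_j$ being
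nilpotent endomorphisms of $\pi$ on a common open set $V\setminus\Sigma$.

\medskip

\textsc{Step 1 -} \emph{Joining $u$ to $u'$.} Put
\[u(t)=\prod_j\big(1+(1-t)x_j\big)\ \prod_j\big(1+t\,x'_j\big).\]
This is an automorphism of the pullback of $\pi$ to
$\A^1\times(V\setminus\Sigma)$. It is special for each $t$, and $u(0)=u$,
$u(1)=u'$.

\medskip

\textsc{Step 2 -} \emph{Joining $D$ to $D'$.} Taking successive differences in
\eqref{eq:deg}, we see that $d$ and $\tau$ determine the sum of the $\deg(D_a)$
over each block. As $D_a=D'_a=0$ unless $a$ is leading, we get
$\deg(D_a)=\deg(D'_a)$ for all $a$. So we can write
$D'_a-D_a=\sum_l(q_{al}-p_{al})$, with points $p_{al},q_{al}\in U_\red$. Let $N$
be the number of pairs $(a,l)$. For $y=(y_{al})\in U_\red^N$ put
\[D_a(y)=D_a+\sum_l(y_{al}-p_{al}).\]
Then $D(p)=D$, $D(q)=D'$, and $\deg D_a(y)$ does not depend on $y$.

\medskip

\textsc{Step 3 -} \emph{The family.} Let $S=\A^1\times U_\red^N$. We carry out
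the construction of \ref{sec:glue} over $S$. Let $\Gamma_{al}\subset S\times C$
be the graph of the coordinate $y_{al}$, and consider on $S\times U_\red$ the
divisors
\[\kd_a=S\times D_a+\sum_l\big(\Gamma_{al}-S\times\{p_{al}\}\big).\]
Let $Z$ be the union of $S\times|D|$, the $S\times\{p_{al}\}$ and the
$\Gamma_{al}$. It is closed in $S\times C$, finite over $S$, and disjoint from
$S\times\Sigma$. Hence the open sets $(S\times V)\setminus Z$ and $S\times U$
cover $S\times C_n$. Take the pullback of $\pi$ on the first, and
\[\bigoplus_a\ \pi_a\otimes(\mathrm{id}_S\times\rho)^*\ko(\kd_a)\]
on the second, and glue them by $u(t)$. We obtain a surjection of sheaves on
$S\times C_n$ that is locally isomorphic to the pullback of $\pi$. In particular
its source and target are flat over $S$. Its fibre at $(t,y)$ is $[D(y),u(t)]$,
which has the required degree and complete type by \eqref{eq:deg}. The fibres at
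$(0,p)$ and $(1,q)$ are $f$ and $f'$.
\end{proof}

\section{Reflexivity and deformations}

This chapter depends only on \ref{sec:retr}. Every point of $C_n$ lies in an open
set $U$ as in \ref{sec:retr} on which $\ki$ has a generator $z$. The map
$\ko_{U_\red}[z]/(z^n)\to\ko_U$ given by $\rho$ is an isomorphism on $z$-adic
graded pieces, hence an isomorphism. We identify these two sheaves of rings.

\subsection{Reflexive sheaves}

The next result is th\'eor\`eme A of \cite{D2}. It is a case of a classical
property of Gorenstein rings of dimension one \cite{Ba}, and the proof is the
usual duality for a finite morphism, made explicit.

\begin{theorem}
For a coherent sheaf $F$ on $C_n$ the following are equivalent: $F$ is reflexive;
$F$ has no nonzero subsheaf with finite support; $\EExt^1(F,\ko_n)=0$. Moreover
$\EExt^i(F,\ko_n)=0$ for every $F$ and every $i\ge2$.
\end{theorem}

\begin{proof}
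Let $P$ be a closed point, $B=\ko_{C,P}$, $R=B[z]/(z^n)$ and $M=F_P$. Let
$\lambda:R\to B$ be the coefficient of $z^{n-1}$. Composition with $\lambda$ is
an isomorphism $\Hom_R(M,R)\to\Hom_B(M,B)$, functorial in $M$; its inverse sends
$\psi$ to $m\mapsto\sum_i\psi(z^{n-1-i}m)z^i$. Applied twice, it identifies the
biduality maps of $M$ over $R$ and over $B$, since both become
$m\mapsto(\phi\mapsto\lambda\phi(m))$. A free resolution over $R$ is also one
over $B$, so $\Ext^i_R(M,R)\simeq\Ext^i_B(M,B)$. Finally, the largest submodule
of finite length of $M$ is its $B$-torsion. All the assertions thus reduce to
the same assertions over the discrete valuation ring $B$, where they follow from
the structure of finitely generated modules.
\end{proof}

\subsection{Families of constant type}

The next result contains th\'eor\`eme B of \cite{D2}.

\begin{theorem}
Let $Y$ be a reduced variety and $\kf$ a coherent sheaf on $Y\times C_n$ whose
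closed fibres are all locally isomorphic to $M=\bigoplus_a\ko_{k_a}$. Then $\kf$
is locally isomorphic to the pullback of $M$.
\end{theorem}

\begin{proof}
Over $Y\times U$, view $\kf$ as a coherent sheaf on the reduced variety
$X=Y\times U_\red$, with an endomorphism $z$. Its fibre at every closed point is
isomorphic to $\bigoplus_a\C[z]/(z^{k_a})$. So $\kf$ and the $\kf/z^i\kf$ have
constant fibre dimension, and are locally free on $X$. It follows that each
$\ker(z^i)$ is a subbundle whose formation commutes with passage to fibres. We
can therefore extend the $a$-th standard generator of a given fibre to a local
section of $\ker(z^{k_a})$. These sections define a $z$-linear morphism of vector
bundles $\bigoplus_a\ko_X[z]/(z^{k_a})\to\kf$. It is bijective on the given
fibre, hence an isomorphism nearby.
\end{proof}

\subsection{Sheaves of rigid type}\label{sec:rigid}

The following two results contain proposition D, th\'eor\`eme E and corollaire F
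of \cite{D2}.

\begin{proposition}\label{prop:rigid}
Let $\kf$ be a flat family of coherent sheaves on $C_n$ over a reduced base $Y$,
algebraic or analytic. Suppose that a closed fibre $\kf_y$ is locally isomorphic
to $\ko_k\oplus\ko_n^q$, with $0\le k<n$. Then, over a neighbourhood of $y$, the
sheaf $\kf$ is locally isomorphic to the pullback of $\ko_k\oplus\ko_n^q$.
\end{proposition}

\begin{proof}
As $C_n$ is proper, it suffices to treat the stalk at a point $(y,P)$. The local
ring there is $R=B[z]/(z^n)$, where $B=\ko_{Y\times C,(y,P)}$ is reduced. Lift
the standard generators to get a surjection $R^{q+1}\to\kf_{(y,P)}$, with kernel
$Q$. Since $\kf$ is flat over $Y$, so is $Q$, and $Q/\gm_yQ$ is the kernel on the
fibre. By Nakayama's lemma $Q=0$ if $k=0$. Otherwise $Q=Rv$, with
$v\equiv(z^k,0,\dots,0)$ modulo $\gm_y$. By flatness of $Q$, the relation
$z^{n-k}\cdot z^k=0$ lifts: there is $w\in R$ with $wv=0$ and $w\equiv z^{n-k}$
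modulo $\gm_y$.

The coefficient of $z^{n-k}$ in $w$ is a unit of $B$. So, modulo any prime ideal
of $B$, the order of $w$ in $z$ is at most $n-k$, and $wv=0$ forces every entry
of $v$ to have order at least $k$. As $B$ is reduced, $v=z^kv'$ for some $v'$.
The first entry of $v'$ is a unit, so $v'$ belongs to a basis of $R^{q+1}$. Hence
$\kf_{(y,P)}\simeq R/(z^k)\oplus R^q$.
\end{proof}

\begin{theorem}
Let $F$ be of rigid type, and let $(T,o)$ be the base of a semi-universal
deformation of $F$. Then $T_\red$ is smooth at $o$, and the Kodaira--Spencer map
identifies its tangent space with $H^1(\EEnd(F))\subset\Ext^1_{\ko_n}(F,F)$.
\end{theorem}

\begin{proof}
The subspace $H^1(\EEnd(F))$ consists of the locally split extensions. By
Proposition \ref{prop:rigid} it contains the tangent space of $T_\red$.

Cover $C_n$ by two affine open sets, and let $x_1,\dots,x_h$ be endomorphisms of
$F$ on their intersection that represent a basis of $H^1(\EEnd(F))$. Regluing $F$
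by $1+\sum t_jx_j$ gives compatible deformations over the rings
$\C[t_1,\dots,t_h]/(t_1,\dots,t_h)^m$. By versality they come from a local
homomorphism $\widehat\ko_{T,o}\to\C[[t_1,\dots,t_h]]$, whose tangent map is
injective with image $H^1(\EEnd(F))$. It kills nilpotents, so it induces
\[\theta:\widehat\ko_{T_\red,o}\longrightarrow\C[[t_1,\dots,t_h]].\]
Hence the tangent space of $T_\red$ is exactly $H^1(\EEnd(F))$, and $\theta$ is
bijective on tangent spaces. So $\theta$ is surjective, and its source is a
quotient of a power series ring in $h$ variables. It is therefore an isomorphism.
\end{proof}

\end{document}
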